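\documentclass[paper=a4, fontsize=11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{cite}

\numberwithin{equation}{section}
\newtheorem{defi}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\title{A Short Proof of the Computational Resolution Limit for Line Spectral Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\textbf{Abstract}
\end{center}
Line spectral estimation asks for the number and the positions of finitely many point masses, given noisy samples of their Fourier transform. Liu and Zhang determined, up to absolute constants, the separation that each of these two tasks requires under deterministic noise. We give a short, self-contained proof of their results, with the same samples and better constants. The upper bounds come from one partial fraction expansion. Its residues are small for every measure that fits the data, whereas they must sum to one if that measure has too few supports. The same residues locate the recovered supports through Rouch\'e's theorem. The lower bounds come from the binomial theorem.

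\medskip

\textbf{Keywords}: Line spectral estimation, resolution limit, number detection, partial fractions.

\section{Introduction}
This paper studies how far apart the lines of a spectrum must be for noisy band-limited data to determine their number and their positions. We work in the model of Liu and Zhang \cite{LZ}. Let $n\geq 2$ and $\mu=\sum_{j=1}^n a_j\delta_{y_j}$, with nonzero amplitudes $a_j\in\mathbb C$ and real supports $y_1<\cdots<y_n$. Put
\[
m_{\min}=\min_j|a_j|,\qquad d_{\min}=\min_{p\neq j}|y_p-y_j|,\qquad
\mathcal F\mu(\omega)=\sum_{j=1}^n a_je^{iy_j\omega}.
\]
Given a cutoff frequency $\Omega>0$ and an integer $M>2n$, let $h=\frac{2\Omega}{M-1}$ and $\omega_q=-\Omega+(q-1)h$. The data are
\begin{equation}\label{eq:model}
\mathbf Y(\omega_q)=\mathcal F\mu(\omega_q)+\mathbf W(\omega_q),\qquad |\mathbf W(\omega_q)|<\sigma,\qquad 1\leq q\leq M.
\end{equation}
The noise $\mathbf W$ is otherwise arbitrary. We write $[\mu]$ for the vector $(\mathcal F\mu(\omega_q))_{q=1}^M$, so that $\mathbf Y=[\mu]+\mathbf W$.

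\subsection{Literature review}
The classical Rayleigh limit $\pi/\Omega$ does not take the noise level into account. Donoho \cite{Donoho} quantified the effect of noise below this limit for measures on a grid, and sharper estimates were obtained in \cite{DN,LL}. Off the grid, the minimax errors for clustered supports were studied in \cite{ABY,BGY}.

Liu and Zhang \cite{LZ1,LZ} introduced computational resolution limits for number detection and for support recovery. The main theorem of \cite{LZ} states that, for a cluster of $n$ lines with
\begin{equation}\label{eq:LZ}
d_{\min}\geq\frac{4.4\pi e}{\Omega}\Big(\frac{\sigma}{m_{\min}}\Big)^{\frac1{2n-2}},
\end{equation}
no measure with fewer than $n$ supports fits the data. Their second theorem gives stable support recovery, with the constant $5.88\pi e$ and the exponent $\frac1{2n-1}$. Examples show that both exponents are optimal. The proofs use ratios of Gram determinants, bounds for inverse Vandermonde matrices, a min--max lemma for products of distances from \cite{LZ1}, a matching lemma, and factorial estimates that depend on the parity of $n$.

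We know of two shorter routes. The closest to ours is that of Liu and Ammari \cite{LA}. By inverting a Vandermonde matrix, they derive location-amplitude identities, which bound the product of the distances from one true support to all other true and recovered supports. With data on the whole band $[-\Omega,\Omega]$ they obtain the constants $2\pi e$ and $2.36\pi e$. Since the product involves the unknown recovered supports, a separate lower bound for it is still required. The other route compares the ranks of Hankel matrices, and needs Weyl's inequality and an estimate for the least singular value of a Vandermonde matrix. It appears in \cite[Section 5]{LZ}, and was recently used in higher dimensions by Huang, Li and Liu \cite{HLL}.

\subsection{Main contribution}
We prove the main theorem of \cite{LZ} with $4\pi e$ in place of $4.4\pi e$, for every $M>2n$. The idea is as follows. Map the supports to the unit circle. Let $P$ be the monic polynomial whose zeros $z_j$ represent the $n$ true supports, and let $Q$ be the one for $n-1$ recovered supports. The residues of $Q/P$ sum to one, so
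\begin{equation}\label{eq:idea}
1=\sum_{j=1}^n\frac{Q(z_j)}{P'(z_j)}\leq\max_j|Q(z_j)P'(z_j)|\cdot\sum_{j=1}^n\frac1{|P'(z_j)|^2}.
\end{equation}
The noise level controls the first factor on the right, and the separation controls the second. We therefore never have to examine where the recovered supports lie. No matrix, extremal problem or case distinction is involved.

The same estimate also proves the support recovery theorem of \cite{LZ}, with $4\pi e$ in place of $5.88\pi e$. Together with an explicit example, this gives, for $0<\sigma<m_{\min}$,
\begin{align}
\frac2\Omega\Big(\frac{\sigma}{m_{\min}}\Big)^{\frac1{2n-2}}&\leq\mathcal D_{num}\leq\frac{4\pi e}\Omega\Big(\frac{\sigma}{m_{\min}}\Big)^{\frac1{2n-2}},\label{eq:Dnum}\\
\frac2\Omega\Big(\frac{\sigma}{m_{\min}}\Big)^{\frac1{2n-1}}&\leq\mathcal D_{supp}\leq\frac{4\pi e}\Omega\Big(\frac{\sigma}{m_{\min}}\Big)^{\frac1{2n-1}},\label{eq:Dsupp}
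\end{align}
where $\mathcal D_{num}$ and $\mathcal D_{supp}$ are the two resolution limits, defined in Section \ref{sec:results}. The lower constants are $0.81e^{-3/2}$ and $0.49e^{-3/2}$ in \cite{LZ}, and $2/e$ in \cite{LHA}.

Several ingredients are borrowed. The subsampling, the chord estimate and the factorial bound for $|P'(z_j)|$ are as in \cite{LZ}; for subsampling see also \cite{Batenkov}. Annihilating polynomials go back to Prony \cite{Prony}. The bound (\ref{eq:filter}) on $|Q(z_j)P'(z_j)|$ is that of \cite[Corollary 2.2]{LA}, although we obtain it directly. The residues are the classical Weierstrass corrections, long used to enclose zeros of polynomials \cite{BH,Elsner}, and Rouch\'e's theorem was applied to Prony's method in \cite{KDB}. Binomial weights are standard in lower bounds for super-resolution \cite{Donoho,LL}, and we interlace the supports as in \cite{LHA}. Our contribution is the use of (\ref{eq:idea}), and the reduction of both upper bounds to one estimate on the residues. We have not found this argument in the literature.

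\subsection{Organization of the paper}
The results are stated in Section \ref{sec:results}. Section \ref{sec:residues} contains the residue estimate, and Section \ref{sec:proofs} deduces the results from it and constructs the examples. Sections \ref{sec:residues} and \ref{sec:numproof} form the complete proof of the main theorem. Section \ref{sec:conclusion} concludes.

\section{Main results}\label{sec:results}
As in \cite{LZ}, the true supports form a cluster inside
\[
I(n,\Omega)=\Big[-\frac{(n-1)\pi}{2\Omega},\frac{(n-1)\pi}{2\Omega}\Big].
\]
The definitions below also come from \cite{LZ}. Both resolution limits are worst-case quantities, taken with $n$, $M$, $\Omega$, $\sigma$ and $m_{\min}$ fixed.

\begin{defi}
A discrete measure $\hat\mu=\sum_{l=1}^k\hat a_l\delta_{\hat y_l}$, with $\hat a_l\in\mathbb C$ and $\hat y_l\in\mathbb R$, is $\sigma$-admissible for $\mathbf Y$ if $\|[\hat\mu]-\mathbf Y\|_\infty<\sigma$.
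\end{defi}

\begin{defi}
The limit $\mathcal D_{num}$ is the infimum of the numbers $D\geq0$ with the following property: whenever $\mu$ is supported in $I(n,\Omega)$ and $d_{\min}\geq D$, every $\sigma$-admissible measure for a measurement of $\mu$ has at least $n$ supports.
\end{defi}

The main theorem is the following strengthening of \cite[Theorem 2.1]{LZ}.

\begin{thm}\label{thm:num}
Let $\mathbf Y$ be a measurement (\ref{eq:model}) of a measure $\mu$ with $n\geq2$ supports in $I(n,\Omega)$. If
\begin{equation}\label{eq:sepnum}
d_{\min}\geq\frac{4\pi e}{\Omega}\Big(\frac{\sigma}{m_{\min}}\Big)^{\frac1{2n-2}},
\end{equation}
then every $\sigma$-admissible measure for $\mathbf Y$ has at least $n$ supports.
\end{thm}

The next result, which contains \cite[Proposition 2.1]{LZ}, shows that only the constant in (\ref{eq:sepnum}) can be improved.

\begin{prop}\label{prop:num}
Let $n\geq2$, $0<\sigma<m_{\min}$ and $0<\tau\leq\frac1\Omega(\sigma/m_{\min})^{\frac1{2n-2}}$. There are a measure $\mu$ with $n$ supports in $I(n,\Omega)$, least amplitude $m_{\min}$ and $d_{\min}=2\tau$, and a measure $\hat\mu$ with $n-1$ supports, such that $\|[\hat\mu]-[\mu]\|_\infty<\sigma$.
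\end{prop}

This $\hat\mu$ is $\sigma$-admissible for $\mathbf Y=[\mu]$, so the two results give (\ref{eq:Dnum}). We turn to support recovery.

\begin{defi}
Let $\delta>0$ be such that the intervals $(y_j-\delta,y_j+\delta)$ are pairwise disjoint. A measure with $n$ supports lies in the $\delta$-neighborhood of $\mu$ if each of these intervals contains exactly one of its supports.
\end{defi}

\begin{defi}
The limit $\mathcal D_{supp}$ is the infimum of the numbers $D\geq0$ with the following property: whenever $\mu$ is supported in $I(n,\Omega)$ and $d_{\min}\geq D$, all $\sigma$-admissible measures for a measurement of $\mu$ that have $n$ supports in $I(n,\Omega)$ lie in some $\delta$-neighborhood of $\mu$.
\end{defi}

Let $SRF=\frac{\pi}{\Omega d_{\min}}$ denote the super-resolution factor.

\begin{thm}\label{thm:supp}
Let $\mathbf Y$ be a measurement (\ref{eq:model}) of a measure $\mu$ with $n\geq2$ supports in $I(n,\Omega)$, and suppose that
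\begin{equation}\label{eq:sepsupp}
d_{\min}\geq\frac{4\pi e}{\Omega}\Big(\frac{\sigma}{m_{\min}}\Big)^{\frac1{2n-1}}.
\end{equation}
Then every $\sigma$-admissible $\hat\mu=\sum_{j=1}^n\hat a_j\delta_{\hat y_j}$ supported in $I(n,\Omega)$ lies in the $\frac{d_{\min}}2$-neighborhood of $\mu$, and its supports can be numbered so that
\begin{equation}\label{eq:error}
|\hat y_j-y_j|<\frac{2\pi e\,(4e)^{2n-2}}{\Omega}\,SRF^{2n-2}\,\frac{\sigma}{m_{\min}},\qquad 1\leq j\leq n.
\end{equation}
\end{thm}

This contains \cite[Theorem 2.2]{LZ}, where the error constant is $n2^{4n-2}e^{2n}\pi^{-1/2}=4e^2\pi^{-1/2}n\,(4e)^{2n-2}$, which is larger than ours for all $n\geq2$.

\begin{prop}\label{prop:supp}
Let $n\geq2$, $0<\sigma<m_{\min}$ and $0<\tau\leq\frac1\Omega(\sigma/m_{\min})^{\frac1{2n-1}}$. The $2n$ points $(l-n+\frac12)\tau$, $0\leq l\leq 2n-1$, belong to $I(n,\Omega)$. Divide them into two sets of $n$ points, with the first and the last point in different sets. Then these sets are the supports of two measures $\mu$ and $\hat\mu$, each with least amplitude $m_{\min}$, such that $\|[\hat\mu]-[\mu]\|_\infty<\sigma$.
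\end{prop}

Dividing the points into a left and a right half, and translating by $-\tau/2$, gives \cite[Proposition 2.2]{LZ}. Dividing them by the parity of $l$ gives $d_{\min}=2\tau$, while the two supports are at distance $\tau$ from each other. Then $\hat\mu$ lies in no $\delta$-neighborhood of $\mu$, and (\ref{eq:Dsupp}) follows.

\section{Partial fractions on the unit circle}\label{sec:residues}
Throughout this section, $\mu$ is supported in $I(n,\Omega)$ and $\hat\mu=\sum_{l=1}^k\hat a_l\delta_{\hat y_l}$ is $\sigma$-admissible, where $k=n-1$ or $k=n$. The $\hat y_l$ are arbitrary real numbers, and the $\hat a_l$ may vanish.

\subsection{Notation and preliminaries}
Put $N=n-1$ and $K=N+k$, so that $2N\leq K<M-1$. Let $t$ be the largest multiple of $h$ with $Kt\leq2\Omega$. Then $-\Omega+st$ is a sample point for $s=0,\dots,K$. Also $t\geq h$, and hence $2t\geq t+h>2\Omega/K$. For $x,y\in I(n,\Omega)$ we have $t|x-y|\leq 2N\pi/K\leq\pi$. Since $\sin u\geq2u/\pi$ on $[0,\pi/2]$,
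\begin{equation}\label{eq:chord}
|e^{itx}-e^{ity}|\geq\frac{2t}{\pi}|x-y|\geq c\,|x-y|,\qquad\text{where } c=\frac{2\Omega}{\pi K}.
\end{equation}
In particular, the points $z_j=e^{ity_j}$ are distinct. With $\hat z_l=e^{it\hat y_l}$, define
\[
P(z)=\prod_{j=1}^n(z-z_j),\qquad Q(z)=\prod_{l=1}^k(z-\hat z_l),\qquad w_j=\frac{Q(z_j)}{P'(z_j)}.
\]
Thus $w_j$ is the residue of $Q/P$ at $z_j$.

\subsection{The residue estimate}
\begin{lem}\label{lem:res}
We have
\[
\sum_{j=1}^n|w_j|<\frac{2^K}{\pi N}\Big(\frac{\pi eK}{N\Omega d_{\min}}\Big)^{2N}\frac{\sigma}{m_{\min}}.
\]
\end{lem}

\begin{proof}
\textbf{Step 1.} The function $f=\mathcal F\mu-\mathcal F\hat\mu$ satisfies $|f|<2\sigma$ at every sample point. Fix $j$ and expand
\[
R(z)=Q(z)\prod_{p\neq j}(z-z_p)=\sum_{s=0}^Kr_sz^s.
\]
All $K$ zeros of this monic polynomial have modulus one, so $\sum_s|r_s|\leq2^K$. As $R$ vanishes at every $\hat z_l$ and at every $z_p$ with $p\neq j$,
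\[
\sum_{s=0}^Kr_sf(-\Omega+st)
=\sum_{p=1}^na_pe^{-i\Omega y_p}R(z_p)-\sum_{l=1}^k\hat a_le^{-i\Omega\hat y_l}R(\hat z_l)
=a_je^{-i\Omega y_j}Q(z_j)P'(z_j).
\]
Taking absolute values gives
\begin{equation}\label{eq:filter}
|w_j|\,|P'(z_j)|^2=|Q(z_j)P'(z_j)|<2^{K+1}\frac{\sigma}{m_{\min}}.
\end{equation}

\textbf{Step 2.} The $y_j$ are increasing, so (\ref{eq:chord}) gives $|z_j-z_p|\geq|j-p|\,cd_{\min}$. Hence $|P'(z_j)|\geq(j-1)!\,(n-j)!\,(cd_{\min})^N$. By the binomial theorem and Stirling's bound $N!\geq\sqrt{2\pi N}\,(N/e)^N$,
\[
\sum_{j=1}^n\frac1{|P'(z_j)|^2}\leq\Big(\sum_{j=1}^n\frac1{|P'(z_j)|}\Big)^2
\leq\Big(\frac{2^N}{N!\,(cd_{\min})^N}\Big)^2
\leq\frac1{2\pi N}\Big(\frac{2e}{Ncd_{\min}}\Big)^{2N}.
\]
Now divide (\ref{eq:filter}) by $|P'(z_j)|^2$, sum over $j$, and insert the value of $c$.
\end{proof}

\section{Proofs of the main results in Section \ref{sec:results}}\label{sec:proofs}

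\subsection{Proof of Theorem \ref{thm:num}}\label{sec:numproof}
Suppose that a $\sigma$-admissible measure has fewer than $n$ supports. After adding terms of amplitude zero we may take $k=n-1$, so that $K=2N$. Since $\deg Q<\deg P$, we have $Q(z)/P(z)=\sum_jw_j/(z-z_j)$. Multiplying by $z$ and letting $z\to\infty$ gives $\sum_jw_j=1$. By Lemma \ref{lem:res} and (\ref{eq:sepnum}),
\[
1\leq\sum_{j=1}^n|w_j|<\frac1{\pi N}\Big(\frac{4\pi e}{\Omega d_{\min}}\Big)^{2N}\frac{\sigma}{m_{\min}}\leq\frac1{\pi N},
\]
which is a contradiction. \qed

\subsection{Proof of Theorem \ref{thm:supp}}
\textbf{Step 1.} Here $k=n$ and $K=2N+1$. Define
\[
\epsilon=\Big(\frac{4\pi e}{\Omega d_{\min}}\Big)^{2N+1}\frac{\sigma}{m_{\min}},\qquad
\rho=\frac{\epsilon\,cd_{\min}}2=\frac{4e}K\Big(\frac{4\pi e}{\Omega d_{\min}}\Big)^{2N}\frac{\sigma}{m_{\min}}.
\]
Condition (\ref{eq:sepsupp}) says that $\epsilon\leq1$. Since $(K/2N)^{2N}<e$ and $K<2\pi N$, Lemma \ref{lem:res} gives
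\[
\sum_{j=1}^n|w_j|<\frac{2e}{\pi N}\Big(\frac{4\pi e}{\Omega d_{\min}}\Big)^{2N}\frac{\sigma}{m_{\min}}<\rho.
\]

\textbf{Step 2.} By (\ref{eq:chord}), the $z_j$ are at mutual distance at least $cd_{\min}\geq2\rho$. So the open discs $|z-z_j|<\rho$ are disjoint, and a point $z$ on the boundary of any one of them has $|z-z_p|\geq\rho$ for all $p$. As $P$ and $Q$ are monic of degree $n$, at such a point
\[
\Big|\frac{Q(z)-P(z)}{P(z)}\Big|=\Big|\sum_{p=1}^n\frac{w_p}{z-z_p}\Big|\leq\frac1\rho\sum_{p=1}^n|w_p|<1.
\]
By Rouch\'e's theorem, $Q$ has as many zeros as $P$ in each disc, namely one. Number them so that $|\hat z_j-z_j|<\rho$. Since $\hat y_j\in I(n,\Omega)$, (\ref{eq:chord}) yields
\[
|\hat y_j-y_j|<\frac\rho c=\frac{\epsilon\,d_{\min}}2\leq\frac{d_{\min}}2.
\]
Finally, $\epsilon\,d_{\min}/2$ equals the right-hand side of (\ref{eq:error}). \qed

\begin{remark}
If $K$ divides $M-1$, or if the data are given on all of $[-\Omega,\Omega]$, we can take $t=2\Omega/K$. Then (\ref{eq:chord}) holds with $c$ doubled, and the same proofs give $2\pi e$ in place of $4\pi e$ in (\ref{eq:sepnum}) and (\ref{eq:sepsupp}). For whole-band data this recovers the number detection constant of \cite{LA}, and lowers the separation constant for support recovery from $2.36\pi e$ to $2\pi e$.
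\end{remark}

\subsection{Proofs of Propositions \ref{prop:num} and \ref{prop:supp}}
Take $K=2n-2$ for the first proposition and $K=2n-1$ for the second, and let
\[
\gamma=m_{\min}\sum_{l=0}^K(-1)^l\binom Kl\,\delta_{(l-K/2)\tau}.
\]
Since $\tau\Omega<1$ and $K\leq3(n-1)$, the support of $\gamma$ lies in $I(n,\Omega)$. Every amplitude has modulus at least $m_{\min}$, with equality for $l=0$ and $l=K$. By the binomial theorem, for $|\omega|\leq\Omega$,
\[
|\mathcal F\gamma(\omega)|=m_{\min}\,|1-e^{i\tau\omega}|^K<m_{\min}(\tau\Omega)^K\leq\sigma.
\]
For Proposition \ref{prop:num}, let $\mu$ consist of the $n$ terms of $\gamma$ with even $l$. For Proposition \ref{prop:supp}, let $\mu$ be the restriction of $\gamma$ to the first of the two given sets. In both cases $\hat\mu=\mu-\gamma$ has the required properties. \qed

\section{Conclusion}\label{sec:conclusion}
Both upper bounds of Liu and Zhang follow from one estimate on the residues of $Q/P$, and both lower bounds follow from one finite difference. The constants obtained in this way are independent of $n$ and $M$ and differ by a factor of $2\pi e$. We have not determined the optimal constants. It would also be of interest to find an equally short argument in higher dimensions, where the expansion used here has no direct analogue.

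\end{document}
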